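\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\KH}{\mathsf{KH}}
\newcommand{\KV}{\mathsf{KH}_{\V}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\su}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\title{On lifting Stone-type dualities to compact Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

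\begin{document}
\maketitle

\begin{abstract}
A finitely generated variety with a near-unanimity term has a Stone-type duality. Dropping zero-dimensionality from it gives a category of compact Hausdorff structures; distributive lattices, for instance, give Nachbin's compact ordered spaces. We prove that the dual of this category is always Barr-exact, and we find two topological obstructions to its being a variety. For arithmetical varieties the answer is complete: the dual is a variety if and only if there are cyclic terms of all arities. Among the dualities based on a two-element algebra with a near-unanimity term, only those of Stone and Priestley type lift.
\end{abstract}

The dualities of Stone~\cite{Stone} and Priestley~\cite{Priestley} represent Boolean algebras and bounded distributive lattices by zero-dimensional compact Hausdorff spaces. In both cases zero-dimensionality can be abandoned, and the other side remains equational once operations of countable arity are allowed. For the category $\KH$ of compact Hausdorff spaces this is due to Duskin~\cite{Duskin}; explicit axioms are in~\cite{MR}. For Nachbin's compact ordered spaces, Hofmann, Neves and Nora~\cite{HNN} obtained a quasi-variety and Abbadini~\cite{Abb} a variety. Abbadini and Reggio~\cite{AR} then gave a short proof, by showing that equivalence relations in the dual category are effective. The same programme was recently completed for metric compact Hausdorff spaces by Abbadini and Hofmann~\cite{AH1,AH2}. Each of these results rests on a Tietze theorem for real intervals. A different passage from zero-dimensional to continuous dualities, leading to proximity lattices rather than to varieties, is studied in~\cite{KMJ}.

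Stone and Priestley duality are the simplest instances of a theorem of Davey and Werner~\cite{DW,CD}, which provides a natural duality for every finite algebra with a near-unanimity term. So one can ask in general which of these dualities survive above dimension zero. To each finitely generated variety $\V$ with a near-unanimity term we attach a category $\KV$ of \emph{compact models}, and we say that $\V$ \emph{lifts} if $\KV^\op$ is equivalent to a variety of possibly infinitary algebras. The theorems of Duskin and Abbadini say that Boolean algebras and bounded distributive lattices lift.

We prove three results. First, $\KV^\op$ is always Barr-exact (Theorem~\ref{th:exact}); the main theorem of~\cite{AR} is the case of distributive lattices. Second, lifting can nevertheless fail. It forces cyclic terms of all arities, and it forbids certain binary relations (Theorem~\ref{th:obstructions}). Third, for arithmetical varieties, which include all discriminator varieties, cyclic terms of all arities are also sufficient (Theorem~\ref{th:main}). Here real intervals no longer serve as dualising objects, and we build these from Oliver's group actions on disks~\cite{Oliver}. One consequence is that the compact Hausdorff $G$-spaces without fixed points, together with the one-point space, are dual to a variety precisely when the nontrivial finite group $G$ is perfect. We do not obtain a characterisation of lifting for all $\V$; see Remark~\ref{r:open}.

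Section~\ref{s:nu} collects the algebraic background. In Section~\ref{s:models} we introduce compact models and state the positive results. Exactness is proved in Section~\ref{s:corel}, and the theorem on arithmetical varieties in Sections~\ref{s:extend}--\ref{s:proof}. Section~\ref{s:epilogue} contains the obstructions and settles the case of two-element algebras.

\begin{notation}
If a group $\Gamma$ acts on a set $Z$, then $\Gamma_z$ is the stabiliser of $z$, and $Z^H$ is the set of points fixed by a subgroup $H$. A point is \emph{free} if its stabiliser is trivial. Metrics on $\Gamma$-spaces are invariant, and the distance to the empty set is $\infty$. Finite algebras are discrete, and $\hom$ denotes continuous homomorphisms. The empty algebra is admitted when there are no nullary symbols.
\end{notation}

\section{Varieties with a near-unanimity term}\label{s:nu}

A term $m$ of arity $d+1\geq 3$ is a \emph{near-unanimity term} if $m(x,\dots,x,y,x,\dots,x)=x$ holds for every position of $y$. A term $c$ is \emph{cyclic} if $c(x,\dots,x)=x$ and $c(x_1,\dots,x_n)=c(x_2,\dots,x_n,x_1)$. A variety is \emph{arithmetical} if it is congruence distributive and congruence permutable; it then has a near-unanimity term with $d=2$.

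Throughout, $\V$ is a finitely generated variety of finitary algebras with a near-unanimity term $m$ of arity $d+1$, and $\V_f$ is the category of its finite members. Thus $\V$ is locally finite and congruence distributive. Up to isomorphism it has finitely many subdirectly irreducible members, all finite; we fix representatives and call them the \emph{irreducible sorts}. See~\cite{BS,CD} for these facts, and for J\'onsson's Lemma, which we use in the following form.
\begin{itemize}
\item[(J)] If $B$ is a closed subalgebra of a product of finite algebras of $\V$, then every continuous homomorphism from $B$ onto a subdirectly irreducible algebra factors through the projection of $B$ onto its image in one coordinate.
\end{itemize}

Let $B$ be a set closed under $m$. Following~\cite{BK}, we call $C\subseteq B$ \emph{absorbing} if $m(b_0,\dots,b_d)\in C$ whenever all the $b_j\in B$, with at most one exception, lie in $C$. Fibres of homomorphisms are absorbing, and so are images of absorbing sets under surjective homomorphisms. The first two items below go back to Baker and Pixley~\cite{BP}.

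\begin{lemma}\label{l:helly}
Let $B$ be a closed subset of a product of finite algebras of $\V$, and suppose $B$ is closed under $m$.
\begin{enumerate}
\item A family of closed absorbing subsets of $B$ has a common point if each subfamily of at most $d$ members has one.
\item An assignment of values to some of the coordinates extends to an element of $B$ if each of its restrictions to at most $d$ coordinates does.
\item Let $C,C'\subseteq B$ be closed and disjoint, with $C$ absorbing and $C'$ closed under $m$. Then their projections to some set of at most $d^2$ coordinates are disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By compactness we may take the family finite, say $C_0,\dots,C_n$ with $n\geq d$. By induction there are $b_j\in\bigcap_{i\neq j}C_i$, and then $m(b_0,\dots,b_d)$ lies in every $C_i$. Item (2) follows by applying (1) to fibres of the coordinate projections.

(3) For a set $K$ of at most $d$ coordinates, let $C_K$ consist of the elements of $C'$ that agree on $K$ with an element of $C$. These sets are closed and absorbing in $C'$, and their intersection is empty by (2) applied to $C$. By (1), at most $d$ of them already have empty intersection. Take the union of the corresponding sets $K$.
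\end{proof}

A regular category is \emph{(Barr-)exact} if all its internal equivalence relations are effective, that is, are kernel pairs. We use the following standard criterion, see~\cite[Theorem~4.4.5]{Borceux}.

\begin{theorem}\label{th:char}
A finitely complete and cocomplete category is equivalent to a variety of possibly infinitary algebras if and only if it is exact and has a regular projective regular generator $I$. In that case $\hom(I,-)$ is monadic.\qed
\end{theorem}

\section{Compact models and their dual category}\label{s:models}

\begin{definition}
A \emph{compact model} of $\V$ is a functor $X\colon\V_f\to\KH$ preserving finite limits. Compact models and natural transformations form the category $\KV$. The elements of $X(A)$ are the \emph{points of sort $A$}. We call $X$ \emph{metrisable} if every $X(A)$ is.
\end{definition}

For $A\in\V$, the functor $\hom(A,-)$ with the topology of pointwise convergence is a compact model with zero-dimensional values. It is the natural dual of $A$, in many-sorted form. A compact model is a structure that obeys the same finite-limit axioms and has arbitrary compact Hausdorff spaces as sorts. We write $U$ for the forgetful functor with discrete values, which is the dual of the free algebra on one generator.

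As a set-valued functor, a compact model is pro-representable~\cite[Chapter~VI]{Johnstone}. So $X(A)=\hom(\wh X,A)$ for a profinite algebra $\wh X$, and set-valued natural transformations $X\to X'$ correspond to continuous homomorphisms $\wh{X'}\to\wh X$. We write $f(x)$ for the value of a point $x$ at $f\in\wh X$. A finite tuple of points is a point of the product sort, and the sets $\{f\mid f(x)=a\}$ form a basis of $\wh X$. Points of irreducible sorts separate the elements of $\wh X$.

The \emph{support} of $x\in X(A)$ is the subalgebra $\su x=\{f(x)\mid f\in\wh X\}$ of $A$. For a subalgebra $R$ of $A$ we identify $X(R)$ with the closed subspace $\{x\mid\su x\subseteq R\}$ of $X(A)$. Hence
\begin{equation}\label{eq:open}
\{x\in X(A)\mid a\in\su x\}\ \text{ is open for every }a\in A.
\end{equation}
Morphisms can only shrink supports. A morphism $Y\to X$ is an \emph{embedding} if it preserves them; equivalently, if $\wh X\to\wh Y$ is onto. A model is \emph{injective} if it is injective with respect to embeddings.

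Models will be built from presentations. A \emph{presentation} consists of a compact Hausdorff space $Z$ of \emph{generators}, a locally constant assignment of a sort $A_z\in\V_f$ to each $z\in Z$, and a closed subalgebra $B\leq\prod_{z}A_z$ such that:
\begin{itemize}
\item[$(\ast)$] given $f\in B$ and $z_1,\dots,z_n\in Z$, for all $z'_1,\dots,z'_n$ sufficiently close to $z_1,\dots,z_n$ there is $f'\in B$ with $f'(z'_i)=f(z_i)$ for every $i$.
\end{itemize}
Each generator $z$ defines a point $f\mapsto f(z)$ of $\hom(B,A_z)$.

\begin{lemma}\label{l:pres}
Given a presentation, there is a unique way to make $\hom(B,-)$ a compact model so that these points depend continuously on $z$. It is metrisable if $Z$ is. A set-valued natural transformation from it to a compact model is a morphism as soon as it is continuous on generators.
\end{lemma}
\begin{proof}
A \emph{word} of sort $A$ consists of sorts $A_1,\dots,A_n$ of generators, a subalgebra $R\leq A_1\times\dots\times A_n$ and a homomorphism $h\colon R\to A$. Its \emph{domain} is the set of tuples $\bar z$ of generators of these sorts with $f(\bar z)\in R$ for all $f\in B$. The domain is closed by $(\ast)$, and each $\bar z$ in it defines a point $f\mapsto h(f(\bar z))$. Every subalgebra of $A$ is a subdirect product of at most $|A|^2$ subdirectly irreducible algebras. So, by (J), every element of $\hom(B,A)$ arises from one of the finitely many words with $n\leq|A|^2$. Give $\hom(B,A)$ the quotient topology from the disjoint union $W_A$ of their domains.

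Let $k\colon A\to A'$ be a homomorphism. By $(\ast)$, the pairs in $W_A\times W_{A'}$ that define points $x,x'$ with $kx=x'$ form a closed set. Taking for $k$ the identity shows that $\hom(B,A)$ is compact Hausdorff, and metrisable if $Z$ is. In general it shows that $\hom(B,k)$ has closed graph, and so is continuous. Finite limits are preserved because continuous bijections in $\KH$ are isomorphisms. A natural transformation which is continuous on generators is, by naturality, continuous on the domain of each word. This gives the last assertion, and with it uniqueness.
\end{proof}

By~\eqref{eq:open}, every compact model $X$ is presented by $\wh X$, with the points of irreducible sorts as generators.

\begin{example}\label{e:pospaces}
For bounded distributive lattices the only irreducible sort is $2$, and the subalgebras of $2^2$ are $=$, $\leq$, $\geq$ and $2^2$. So $X(2)$, ordered by the closed subset $X(\leq)$ of $X(2)^2$, is a compact ordered space. By Lemma~\ref{l:helly}(2), $\wh X$ consists of all monotone functions $X(2)\to2$. Conversely, the monotone functions from a compact ordered space to $2$ satisfy $(\ast)$ because the order is closed, and (J) recovers the space from them. Thus $\KV$ is the category of compact ordered spaces. In the same way, Boolean algebras give $\KH$.
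\end{example}

Let $\mathcal T$ be the finite set of products of at most $d^2$ irreducible sorts.

\begin{proposition}\label{p:regular}
The following hold in $\KV$.
\begin{enumerate}
\item Binary coproducts and pushouts along embeddings exist, and $X\mapsto\wh X$ sends them to products and pullbacks.
\item The regular monomorphisms are the embeddings. A morphism $X\to X'$ is epic if and only if $\wh{X'}\to\wh X$ is injective.
\item $\KV$ is complete and finitely cocomplete, and $\KV^\op$ is regular.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Use the generators of both models. For coproducts, $\wh X\times\wh{X'}$ clearly satisfies $(\ast)$. Now let $i\colon Y\to X$ be an embedding, let $u\colon Y\to X'$ be any morphism, and put $B=\wh X\times_{\wh Y}\wh{X'}$. Fix points $x\in X(A)$, $x'\in X'(A')$ and values $a\in A$, $a'\in A'$. Let $C$ and $C'$ be the images in $\wh Y$ of $\{f\mid f(x)=a\}$ and $\{f'\mid f'(x')=a'\}$. Some element of $B$ takes these two values exactly when $C$ meets $C'$. As $\wh X\to\wh Y$ is onto, $C$ is absorbing in $\wh Y$. By Lemma~\ref{l:helly}(3), $C$ and $C'$ are disjoint if and only if there are $T\in\mathcal T$ and $y\in Y(T)$ such that
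\[
\text{no $t\in T$ satisfies both }(a,t)\in\su{x,iy}\text{ and }(a',t)\in\su{x',uy}.
\]
By~\eqref{eq:open} this is a closed condition on $(x,x',y)$. Since $Y(T)$ is compact, the existence of such a $y$ is a closed condition on $(x,x')$. This proves $(\ast)$. In both cases the universal property follows from Lemma~\ref{l:pres}.

(2) Limits in $\KV$ are computed pointwise, so equalisers preserve supports. Conversely, by (1), an embedding $Y\to X$ is the equaliser of its cokernel pair, since a point of $X$ lies in $Y$ exactly when it factors through $\wh X\to\wh Y$. Given any $X\to X'$, the image of $\wh{X'}$ in $\wh X$ satisfies $(\ast)$ over the generators of $X$. This factors the morphism as one whose dual homomorphism is injective, and which is therefore epic, followed by an embedding. If $X\to X'$ is epic, that embedding is an isomorphism.

(3) The trivial algebra presents an initial object. By the uniqueness in Lemma~\ref{l:pres}, an epimorphism out of $X$ is determined by a subalgebra of $\wh X$. To coequalise two morphisms into $X$, map $X$ to the product of all its quotients that coequalise them, and take the epic part. Finally, embeddings are stable under pushouts by (1).
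\end{proof}

Our first result, proved in Section~\ref{s:corel}, needs no further assumption on $\V$.

\begin{theorem}\label{th:exact}
The category $\KV^\op$ is exact.
\end{theorem}

It reduces lifting to a single extension property.

\begin{corollary}\label{c:criterion}
The variety $\V$ lifts if and only if $U$ embeds in an injective compact model $I$. If $I$ is metrisable, then $\KV^\op$ is an $\aleph_1$-ary variety. If $\V$ does not lift, then $\KV^\op$ is not even a many-sorted quasi-variety.
\end{corollary}
\begin{proof}
In a quasi-variety, with any number of sorts, every object is a regular quotient of a regular projective one. This gives necessity, and reduces the last assertion to sufficiency.

Suppose $I$ exists, and let $x$ be a point of a model $X$ and $a\in\su x$. Then $x$ gives an embedding $\hom(\su x,-)\to X$, and $a$ gives a morphism $\hom(\su x,-)\to U$. By injectivity there is $v\colon X\to I$ with $a\in\su{vx}$. Hence the canonical morphism from $X$ to a power of $I$ preserves supports, and Theorems~\ref{th:char} and~\ref{th:exact} apply.

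If $I$ is metrisable, the finitely many components of a morphism $I^\kappa\to I$ at irreducible sorts depend on countably many coordinates, by the Stone--Weierstrass Theorem. These components determine the morphism, which therefore factors through a countable subpower.
\end{proof}

We can now state the main theorem. Recall that the \emph{monolith} of a subdirectly irreducible algebra is its least nontrivial congruence.

\begin{theorem}\label{th:main}
For a finitely generated arithmetical variety $\V$, the following are equivalent.
\begin{enumerate}
\item $\V$ lifts.
\item $\KV$ is dually equivalent to an $\aleph_1$-ary variety.
\item $\V$ has a cyclic term of every arity $n\geq2$.
\item Let $S$ be an irreducible sort with monolith $\mu$, and let $H\trianglelefteq K\leq\Aut(S)$, where $K/H$ is cyclic and $K$ acts trivially on $S/\mu$. If $S^H$ meets every $\mu$-class, then so does $S^K$.
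\end{enumerate}
\end{theorem}

Condition (4) is a finite check. The proof occupies Sections~\ref{s:extend}--\ref{s:proof}; we first give an application.

\begin{corollary}\label{c:perfect}
Let $G$ be a nontrivial finite group. Consider the category of compact Hausdorff $G$-spaces that either have no $G$-fixed point or consist of a single point. Its dual is always exact, and it is a variety if and only if $G$ is perfect.
\end{corollary}
\begin{proof}
Let $M$ be the disjoint union of two copies of $G/H$ for each proper subgroup $H$, with all equivariant maps $M^n\to M$, $n\geq 1$, as operations. These include the ternary discriminator, so the variety $\V$ generated by $M$ is arithmetical. An operation can be prescribed independently on each orbit of tuples. It follows that the nonempty subalgebras of $M$ are the $M^H$ with $H$ proper. It also follows that the nonempty subalgebras of $M^2$ are the products $M^H\times M^{H'}$ and the graphs of elements of $G$ restricted to some $M^H$.

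Argue as in Example~\ref{e:pospaces}. If $\wh X\neq\emptyset$, then $X(M)$ has no fixed point and $\wh X$ consists of all equivariant functions $X(M)\to M$. Every compact Hausdorff $G$-space without fixed points arises in this way. The model with $\wh X=\emptyset$ gives the one-point space. So $\KV$ is the category in the statement.

A cyclic term of arity $n$ exists if and only if, for each $\bar a\in M^n$, the subgroup $K$ preserving the set of cyclic shifts of $\bar a$ is proper. Now $G_{\bar a}$ is a proper subgroup of $G$, it is normal in $K$, and $K/G_{\bar a}$ is cyclic. So $K$ is proper when $G$ is perfect. If instead $G/H$ is a nontrivial cyclic quotient, the tuple listing the powers of its generator has $K=G$.
\end{proof}

For $G=A_5$ this gives a variety that lifts although it has no lattice terms, since the top element of $M$ would be a fixed point. That $A_5$ separates cyclic terms from fully symmetric ones was observed by Carvalho and Krokhin~\cite{CK}.

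\section{Equivalence co-relations on compact models}\label{s:corel}

As in~\cite{AR}, we study equivalence relations in the dual category through quotients of $X+X$. The maximality argument used there for orders is replaced by Lemma~\ref{l:helly} and the following observation.

\begin{lemma}\label{l:local}
Let $x,z$ be points of a compact model $X$, and let $f\in\wh X$. There are a neighbourhood $O$ of $z$ and $f'\in\wh X$ such that $f'(x)=f(x)$, and $f'(u)=f(z)$ for all $u\in O$.
\end{lemma}
\begin{proof}
By~\eqref{eq:open} we can choose $O$ so that $(f(x),f(z),\dots,f(z))\in\su{x,u_1,\dots,u_d}$ for all $u_1,\dots,u_d\in O$. Apply Lemma~\ref{l:helly}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
An equivalence relation on $X$ in $\KV^\op$ is an epimorphism $X+X\to X'$ with the dual properties. Its components $q_0,q_1\colon X\to X'$ are split monomorphisms, hence embeddings. By Proposition~\ref{p:regular}, $\theta=\wh{X'}$ is therefore a closed congruence of $\wh X$. The equaliser $Y$ of $q_0,q_1$ consists of the points of $X$ that are constant on $\theta$-classes. Its cokernel pair corresponds to the kernel of $\wh X\to\wh Y$, which contains $\theta$. We must show that the two are equal.

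Let $f,g\in\wh X$ agree on all points of $Y$, and let $x$ be any point of $X$. As $\theta$ is closed, it suffices to find $(f',g')\in\theta$ with $f'(x)=f(x)$ and $g'(x)=g(x)$.

Let $T\in\mathcal T$ and $z\in X(T)$. Write $\theta_z$ for the congruence of $\su z$ generated by the pairs $(k(z),l(z))$ with $(k,l)\in\theta$. The composite $\wh X\to\su z\to\su z/\theta_z$ is a point of $Y$, so $(f(z),g(z))\in\theta_z$. Apply Lemma~\ref{l:local} in $X$, and also in $X'$ at the point $(q_0z,q_1z)$. We obtain a neighbourhood $O_z$ of $z$ and:
\begin{itemize}
\item elements $f_z,g_z\in\wh X$ which agree with $f,g$ at $x$ and are constant on $O_z$, with values $f(z),g(z)$;
\item finitely many pairs in $\theta$, constant on $O_z$, whose values there include every $(k(z),l(z))$ with $(k,l)\in\theta$.
\end{itemize}
Cover each $X(T)$ by finitely many of the $O_z$. Let $D\leq\wh X$ be the finite subalgebra generated by all the elements chosen for these $z$, and put $\theta_D=\theta\cap D^2$.

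For $u\in O_z$, the image of $D$ under $u$ contains $\su z$, and the congruence generated on it by the image of $\theta_D$ contains $\theta_z$. Hence, in the congruence lattice of $D$,
\begin{equation}\label{eq:join}
(f_z,g_z)\in\theta_D\vee\ker u\qquad(u\in O_z).
\end{equation}
Choose points $u_1,\dots,u_n$ of irreducible sorts separating the elements of $D$. By congruence distributivity, $D/\theta_D$ embeds in $\prod_i D/(\theta_D\vee\ker u_i)$. Let $C$ and $C'$ be the images in $D/\theta_D$ of $\{k\in D\mid k(x)=f(x)\}$ and $\{k\in D\mid k(x)=g(x)\}$. Both are absorbing. Any $d^2$ or fewer of the $u_i$ form a point $u$ lying in one of the chosen $O_z$. By~\eqref{eq:join}, the images of $f_z$ and $g_z$, which lie in $C$ and $C'$, agree in these coordinates. By Lemma~\ref{l:helly}(3), $C$ meets $C'$. This provides the required pair $(f',g')$.
\end{proof}

\section{Extending equivariant maps}\label{s:extend}

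We collect three tools. The first turns injectivity into an extension property for spaces.

For a subvariety $\W\subseteq\V$, Lemma~\ref{l:pres} identifies $\KH_\W$ with the full subcategory of $\KV$ on the models with $\wh X\in\W$. For any $X\in\KV$, the points whose support lies in $\W$ form an embedded submodel $X_\W\in\KH_\W$. Morphisms and embeddings restrict to these submodels.

Fix a compact model $J$ and a homomorphism $\pi\colon A\to\bar A$ in $\V_f$, equivariant for actions of a finite group $\Gamma$ by automorphisms. Let $Z$ be a compact Hausdorff $\Gamma$-space and $Z'$ a closed invariant subset. Let
\[
\rho\colon Z\to J(\bar A),\qquad u\colon Z'\to J(A)
\]
be continuous and equivariant, with $\pi u=\rho$ on $Z'$. Put
\[
A[z]=\{a\in A^{\Gamma_z}\mid\pi a\in\su{\rho z}\},
\]
and call $z$ \emph{admissible} if $\su{\rho z}\subseteq\pi(A^{\Gamma_z})$. Points of $Z'$ are admissible, because $\su{uz}\subseteq A^{\Gamma_z}$. On a set where $\su{\rho z}$ is constant, admissibility is an open condition, because nearby points have smaller stabilisers.

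Let $B$ be the algebra of pairs $(f,b)$, where $f\in\wh J$ and $b\colon Z\to A$ is an equivariant function, not necessarily continuous, such that
\[
\pi b(z)=f(\rho z)\ \ (z\in Z),\qquad b(z)=f(uz)\ \ (z\in Z').
\]

\begin{lemma}\label{l:attach}
Suppose that all points of $Z$ are admissible.
\begin{enumerate}
\item $B$ presents a compact model $J[Z]$, generated by $Z$ and the generators of $J$, and $J\to J[Z]$ is an embedding.
\item A morphism $v\colon J\to X$ and a continuous equivariant $w\colon Z\to X(A)$, with $\pi w=v\rho$ and $w|_{Z'}=vu$, determine a morphism $J[Z]\to X$.
\item If $J$ is injective in $\KH_\W$ and $A[z]\in\W$ for all $z\notin Z'$, then $u$ extends to a continuous equivariant lift $Z\to J(A)$ of $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $(f,b)\in B$, generators $y_j$ of $J$, and points $z_i\in Z$. Let $y'_j$, $z'_i$ be sufficiently close to them. Then $z'_i\in Z'$ implies $z_i\in Z'$, and $\gamma z'_i=z'_k$ implies $\gamma z_i=z_k$. By~\eqref{eq:open}, there is $f'\in\wh J$ with $f'(y'_j)=f(y_j)$ and $f'(\rho z'_i)=f(\rho z_i)$, and with $f'(uz'_i)=f(uz_i)$ whenever $z'_i\in Z'$. The prescriptions $b'(\gamma z'_i)=\gamma b(z_i)$, and $b'(z)=f'(uz)$ on $Z'$, are thus consistent. Admissibility allows us to define $b'$ on each remaining orbit. This proves $(\ast)$, and likewise that $B\to\wh J$ is onto.

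Item (2) follows from Lemma~\ref{l:pres}. In the situation of (3) we have $B\in\W$. So there is a retraction $J[Z]\to J$, and its restriction to $Z$ is the required lift.
\end{proof}

The second tool is an equivariant and fibrewise form of Borsuk's theorem on unions of neighbourhood retracts~\cite{Borsuk}. In its statement all maps are continuous and commute with the projections to the base.

\begin{lemma}\label{l:union}
Let $Q$ be a metrisable $\Gamma$-space over some base $\Gamma$-space, where $\Gamma$ is finite. Let $\Lambda$ be a finite meet-semilattice on which $\Gamma$ acts, and let $\lambda\mapsto M_\lambda$ be an equivariant, meet-preserving assignment of closed subsets of $Q$. Suppose that, whenever $Z'\subseteq Z$ are closed $\Gamma_\lambda$-invariant subsets of $Q$, every $\Gamma_\lambda$-map $Z'\to M_\lambda$ extends to a neighbourhood of $Z'$ in $Z$. Then $N=\bigcup_\lambda M_\lambda$ is an equivariant retract of a closed invariant neighbourhood.
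\end{lemma}
\begin{proof}
Assume $N\neq\emptyset$. For $q\in Q$, let $\lambda(q)$ be the meet of all $\lambda$ for which $\dist(q,M_\lambda)$ is least, and put $V_\lambda=\{q\mid\lambda(q)\leq\lambda\}$. These sets are closed and cover $Q$. They satisfy $V_\lambda\cap V_\kappa=V_{\lambda\wedge\kappa}$, $\gamma V_\lambda=V_{\gamma\lambda}$ and $V_\lambda\cap N=M_\lambda$.

Start with $V=Q$ and the identity of $N$. We extend it over the sets $V\cap V_\lambda$, one orbit of $\Lambda$ at a time from the bottom up, so that $V\cap V_\lambda$ is sent into $M_\lambda$. When $\lambda$ is reached, the map is defined on the closed subset $M_\lambda\cup\bigcup_{\kappa<\lambda}(V\cap V_\kappa)$ of $V\cap V_\lambda$, with values in $M_\lambda$. Extend it to a neighbourhood. Then shrink $V$ to a closed invariant neighbourhood of $N$ such that $V\cap V_\lambda$ lies in the new domain, and translate by $\Gamma$. Translates belonging to different indices overlap only where the map was already defined.
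\end{proof}

The third tool is Oliver's theorem on separating families, which we need for finite groups only.

\begin{theorem}[Oliver~\cite{Oliver}]\label{th:oliver}
Let $\F$ be a nonempty family of subgroups of a finite group $G$, closed under conjugation and under taking subgroups. Suppose that $K\in\F$ whenever $H\trianglelefteq K$, $H\in\F$ and $K/H$ is solvable. Then $G$ acts smoothly on a closed disk $\mathbb D$ so that $\mathbb D^H$ is a disk for $H\in\F$, and is empty otherwise.\qed
\end{theorem}

\begin{remark}\label{r:oliver}
The disk $\mathbb D$ is a finite $G$-complex~\cite{Illman}, hence a classifying space for $\F$. So a compact Hausdorff $G$-space $Z$ with stabilisers in $\F$ has a $G$-map to $\mathbb D$, unique up to $G$-homotopy; see~\cite{Lueck}, where the cellular and numerable classifying spaces are shown to agree for discrete groups. Moreover, $\mathbb D$ is an equivariant neighbourhood retract of a representation, so Borsuk's homotopy extension argument applies to it. Consequently, every $G$-map to $\mathbb D$ from a closed invariant subset of such a $Z$ extends to $Z$.
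\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}

The implication (2)$\Rightarrow$(1) is trivial, and (1)$\Rightarrow$(3) holds for every $\V$ by Theorem~\ref{th:obstructions} below. For (3)$\Rightarrow$(4), let $g$ generate $K$ modulo $H$, and let $c$ be a cyclic term of arity $n=|K/H|\geq 2$. If $s\in S^H$, then $c(s,gs,\dots,g^{n-1}s)$ lies in $S^K$ and in the $\mu$-class of $s$.

Now assume (4). By Corollary~\ref{c:criterion}, we must embed $U$ in a metrisable injective model. We use induction on the number of irreducible sorts. If there are none, every embedding is an isomorphism and $U$ itself is injective.

Otherwise, let $S$ be an irreducible sort of largest size, and let $\W$ be the subvariety generated by the other ones. By J\'onsson's Lemma $S\notin\W$, whereas every algebra of $\V$ smaller than $S$ is in $\W$. By induction, $U_\W$ embeds in a metrisable model $J$ which is injective in $\KH_\W$. Let $\pi\colon S\to\bar S=S/\mu$ be the quotient map by the monolith, and put
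\[
G=\Aut(S),\quad P=J(\bar S),\quad P_0=\{p\in P\mid\su p\neq\bar S\},\quad P^\circ=P\setminus P_0,\quad\partial=J(S).
\]
Write $\partial_0$ for the part of $\partial$ lying over $P_0$. Our plan is to enlarge $\partial$ by free points over $P^\circ$ until it has the extension property needed at the sort $S$.

In this section a \emph{space} is a $G$-space with a continuous equivariant projection $\rho$ to $P$. Maps and homotopies between spaces are continuous, equivariant and over $P$. A space is \emph{admissible} if all its points are, with respect to $\pi$. Free points are admissible, $\partial$ is admissible, and so is any space that maps to an admissible one. We call a space $Y$ \emph{soft} if every map to $Y$ from a closed invariant subset of an admissible compact Hausdorff space $Z$ extends to $Z$. Extension properties of this kind pass to locally compact $\sigma$-compact spaces $Z$: exhaust $Z$ by compact invariant sets, each interior to the next, and extend step by step. Lemma~\ref{l:attach}(3) gives:
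\begin{itemize}
\item[(E)] if $Z$ is compact and admissible and $Z'$ is closed and invariant, then a map $Z'\to\partial$ extends to $Z$, provided each point outside $Z'$ is non-free or lies over $P_0$.
\end{itemize}
Indeed, $S[z]$ is a proper subalgebra of $S$ for such points.

Let $\Sigma$ be the set of elements that generate $S$ on their own. It is a free $G$-set, and it lies over $P^\circ$ via $\pi$ and the inclusion $U(\bar S)\subseteq P$.

\begin{lemma}\label{l:Q}
There is a compact metrisable space $Q\supseteq\partial\sqcup\Sigma$ which is admissible and soft, and whose part over $P_0$ is $\partial_0$.
\end{lemma}
\begin{proof}
For a compact metrisable space $Y$ and a closed invariant $C\subseteq P$, let $Y/\!/C$ be obtained from $Y\sqcup C$ by identifying each point over $C$ with its projection. A function over $P$ into $Y/\!/C$ is continuous as soon as it is continuous over $P\setminus C$. By exhaustion, $Y/\!/C$ is therefore soft if $Y$ has the extension property for admissible compact spaces lying over $P\setminus C$.

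The set $P_0$ is the union of the $J(R)$, for $R$ a proper subalgebra of $\bar S$. These sets satisfy the hypothesis of Lemma~\ref{l:union} over a one-point base. To see this, apply Lemma~\ref{l:attach}(3) to the map from $R$ to the trivial algebra, on a closed invariant neighbourhood of $Z'$ consisting of admissible points. So there is an equivariant retraction $\varrho\colon V\to P_0$ from a closed invariant neighbourhood. Put
\[
Q_1=(V\times_{P_0}\partial_0)/\!/(P\setminus\inte V).
\]
We have $\su{\varrho p}\subseteq\su p$ for $p\in V$, since either $\varrho p=p$ or $\su p=\bar S$. So an admissible space over $V$ remains admissible when $\rho$ is replaced by $\varrho\rho$. By (E), $Q_1$ is soft.

Let $G_0$ be the kernel of the action of $G$ on $\bar S$, and let
\[
\F=\{H\leq G\mid\pi(S^{H\cap G_0})=\bar S\}.
\]
By condition (4), applied along a series with cyclic factors, $\F$ satisfies the hypotheses of Theorem~\ref{th:oliver}. Let $\mathbb D$ be the resulting disk. A point $z$ over $P^\circ$ has $G_z\leq G_0$, so it is admissible exactly when $G_z\in\F$. By Remark~\ref{r:oliver} and Tietze's Theorem, the space
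\[
Q_2=\bigl(P\times\mathbb D\times[0,1]^{G\times\mathbb N}\bigr)/\!/P_0
\]
is soft.

Thus $Q=Q_1\times_PQ_2$ is soft. Its part over $P_0$ is $\partial_0$, and its other points have stabilisers in $\F$, so it is admissible. Extend the identity of $\partial_0$ to a map $\partial\sqcup\Sigma\to Q$. Over $P^\circ$, replace the last coordinate of this map by an equivariant embedding of $\partial\sqcup\Sigma$ in $[0,1]^{G\times\mathbb N}$. The result is an injective map.
\end{proof}

The space $Q$ cannot serve as the sort $S$ of a model, because a non-free point must have proper support and so belong to $\partial$. Let $N$ be the union of $\partial$ and the set of non-free points of $Q$. By (E) there is a retraction $r\colon N\to\partial$. Define $E$ by identifying each $n\in N$ with $r(n)$, and let $e\colon Q\to E$ be the quotient map. Then $E$ is a compact metrisable space containing $\partial$. The complement $E\setminus\partial=Q\setminus N$ consists of free points over $P^\circ$, and contains $\Sigma$. The next two lemmas, which adapt the classical argument on adjunction spaces of retracts~\cite{Borsuk}, show that $E$ is still soft.

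\begin{lemma}\label{l:homotopy}
There are a map $\sigma\colon E\to Q$ which is the identity on $\partial$, and a homotopy $h_t$ from $1_E$ to $e\sigma$ which is stationary on $\partial$.
\end{lemma}
\begin{proof}
Write $Q^\circ$ and $N^\circ$ for the parts over $P^\circ$. We first apply Lemma~\ref{l:union} to $Q^\circ$. Let $\Lambda$ consist of the proper subalgebras $R$ of $S$ and the nontrivial subgroups $H$ of $G$. The meet of $R$ and $R'$ is $R\cap R'$, that of $R$ and $H$ is $R\cap S^H$, and that of two subgroups is the subgroup they generate. Put $M_R=J(R)\cap Q^\circ$ and $M_H=(Q^\circ)^H$. The union of these sets is $N^\circ$.

For $M_R$, the hypothesis follows from Lemma~\ref{l:attach}(3), applied to $\pi|_R$ on a closed invariant neighbourhood of $Z'$ consisting of admissible points, and exhaustion. For $M_H\neq\emptyset$, note that $H\leq G_0$ acts trivially on $P$. Let $K$ be the normaliser of $H$. A $K$-map $Z'\to M_H$ induces a map $G\times_K(Z'/H)\to Q$. Its domain is admissible, hence so is a closed invariant neighbourhood of it in $G\times_K(Z/H)$. Extend by softness and restrict to $Z/H$, which is fixed by $H$.

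We obtain a retraction $\nu\colon V\to N^\circ$ from a closed invariant neighbourhood $V$ of $N^\circ$ in $Q^\circ$. Shrink $V$ so that $\dist(\nu q,q)\leq\dist(q,\partial_0)$ on $V$. Then $\nu$ extends continuously, by the identity, to the closed set $V\cup\partial_0$. Since $Q$ is soft and admissible, we can choose:
\begin{itemize}
\item an extension $\tilde\nu\colon Q\to Q$ of $\nu$, and a homotopy from $1_Q$ to $\tilde\nu$ stationary on $N$;
\item an extension $\kappa\colon Q\to Q$ of $r$, and a homotopy $k_t$ from $1_Q$ to $\kappa$ stationary on $\partial$.
\end{itemize}
By equivariance, $k_t(N)\subseteq N$. By (E) there is a map $L\colon N\times[0,1]^2\to\partial$ such that
\[
L(n,1,t)=rk_t(n),\qquad L(n,s,t)=r(n)\ \text{ if }s=0,\text{ or }t\in\{0,1\},\text{ or }n\in\partial.
\]
Choose a continuous invariant function $\varphi\colon Q^\circ\to[0,1]$ which is $0$ on $N^\circ$ and $1$ outside $\inte V$. Define $\Theta_t\colon Q\to E$ by
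\[
\Theta_t(q)=\begin{cases}L(\nu q,\varphi(q),t)&\text{if }q\in V,\\ ek_t\tilde\nu(q)&\text{if }q\notin\inte V.\end{cases}
\]
The two formulas agree where both apply. The first extends continuously to $V\cup\partial_0$, because $L(n,s,t)=n$ for $n\in\partial$. So $\Theta$ is a homotopy from $e\tilde\nu$ to $e\kappa\tilde\nu$, and it equals $r$ on $N$ at all times.

Hence $e$ is homotopic to $e\kappa\tilde\nu$ through maps that equal $r$ on $N$, and this homotopy descends to $E$. Also $\kappa\tilde\nu$ equals $r$ on $N$, so it factors as $\sigma e$.
\end{proof}

\begin{lemma}\label{l:soft}
The space $E$ is soft.
\end{lemma}
\begin{proof}
Embed $E$ in the space $\Omega=P\times[0,1]^{G\times\mathbb N}$. The set $E\setminus\partial$ is closed in $\Omega\setminus\partial$, and has there a closed invariant neighbourhood of free points. By softness of $Q$, the inclusion $E\setminus\partial\to Q$ extends to a map $\omega$ on this neighbourhood. Shrink the neighbourhood to a closed invariant one, $W$, on which $\omega$ takes values in the open set $Q\setminus N=E\setminus\partial$ and $\dist(\omega x,x)\leq\dist(x,\partial)$. Extended by the identity, $\omega$ is a retraction of the closed set $W\cup\partial$ onto $E$. Choose a continuous invariant function $\psi\colon\Omega\setminus\partial\to[0,1]$ which is $0$ on $E\setminus\partial$ and $1$ outside $\inte W$.

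Let $Z$ be compact and admissible, and consider a map $Z'\to E$ from a closed invariant subset. By Tietze's Theorem it extends to $F\colon Z\to\Omega$. Extend $\sigma\omega F$ from $F^{-1}(W\cup\partial)$ to a map $F'\colon Z\to Q$, and define
\[
z\longmapsto\begin{cases}h_{\psi(Fz)}(\omega Fz)&\text{if }Fz\in W,\\ eF'(z)&\text{if }Fz\notin\inte W.\end{cases}
\]
The formulas agree where both apply, and the second gives $Fz$ when $Fz\in\partial$. Since $h$ is stationary on $\partial$, this function is continuous on $F^{-1}(W\cup\partial)$. It is clearly continuous on $F^{-1}(\Omega\setminus\inte W)$, and these two closed sets cover $Z$. It extends the given map.
\end{proof}

Congruence permutability enters only through the next lemma. For a compact model $X$, the points of $X(S)$ outside $X_\W(S)$ have support $S$. We call them \emph{new}. They are free, so we can form $X_\W[X(S)]$, with $Z'=X_\W(S)$.

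\begin{lemma}\label{l:structure}
The canonical morphism $X_\W[X(S)]\to X$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $B$ be the algebra presenting the domain. The map $\wh X\to B$ is injective, since every point of irreducible sort lies in $X_\W$ or is new. To see that it is onto, take $(f,b)\in B$. By Lemma~\ref{l:helly}(2) with $d=2$, it suffices to match $(f,b)$ at any two generators by an element of $\wh X$. Lift $f$ to $f_0\in\wh X$. Then $f_0$ has the right value at each point of $X_\W$, and the right value modulo $\mu$ at each new point.

So let $z$ be new and let $y$ be another generator. By permutability, the subdirect product $\su{z,y}\leq S\times\su y$ is the pullback of two surjections onto a common quotient $S/\alpha$~\cite{Fleischer}. If $\alpha$ is trivial, then $\su y$ maps onto $S$. In that case $y$ is new and $y=gz$ for some $g\in G$, and any element of $\wh X$ with value $b(z)$ at $z$ will do. Otherwise $\alpha\supseteq\mu$, so $\su{z,y}$ is closed under changing the first coordinate within its $\mu$-class. The same holds for the second coordinate if $y$ is new. Hence the required pair of values is obtained from $(f_0(z),f_0(y))$ within $\su{z,y}$.
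\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Let $I=J[E]$, with $Z'=\partial$. This model is metrisable. We first check that $I_\W=J$ and $I(S)=E$. A generator $z\in E\setminus\partial$ has support $S$, since it is free and lies over $P^\circ$. A homomorphism out of $S$ is either injective or factors through $\pi$. So, by (J), a point of $I$ with subdirectly irreducible support either belongs to $J$, or is obtained from some $z\in E\setminus\partial$ by an isomorphism. It follows that $I_\W=J$ and that $E\to I(S)$ is onto. This map is also injective. Indeed, $gz\neq z$ in $I(S)$ for $g\neq1$ because $z$ has support $S$, and the value of $b$ at $z$ can be changed within its $\mu$-class without affecting other orbits.

Now let $Y\to X$ be an embedding and $v\colon Y\to I$ a morphism. Extend the restriction $Y_\W\to J$ to a morphism $w\colon X_\W\to J$, and regard $X(S)$ as a space over $P$ via $w\circ X(\pi)$. It is admissible, because each of its points is free or lies in $X_\W(S)$, which maps to $\partial$. Since embeddings preserve supports, $Y(S)\cap X_\W(S)=Y_\W(S)$. So $v$ and $w$ together define a map $Y(S)\cup X_\W(S)\to E$. By Lemma~\ref{l:soft} it extends to $X(S)$. By Lemmas~\ref{l:attach}(2) and~\ref{l:structure}, this extension and $w$ determine a morphism $X\to I$. It agrees with $v$ on all points of $Y$ of irreducible sort, hence extends $v$. Thus $I$ is injective.

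Finally, the new points of $U$ are the elements of $\Sigma$. The inclusions $U_\W\to J$ and $\Sigma\to E\setminus\partial$ give a morphism $U\to I$. It is an embedding: given $(f,b)\in\wh U$, lift $f$ to $\wh J$ and extend $b$ over the remaining free orbits of $E$.
\end{proof}

\section{Epilogue: two obstructions to axiomatisability}\label{s:epilogue}

We return to an arbitrary $\V$ as in Section~\ref{s:nu}. In the terminology of Kearnes and Szendrei~\cite{KS}, the relations in item (2) below are symmetric binary crosses.

\begin{theorem}\label{th:obstructions}
Suppose that $\V$ lifts. Then:
\begin{enumerate}
\item $\V$ has a cyclic term of every arity $n\geq2$;
\item there are no $A\in\V_f$ and $\emptyset\neq C\subsetneq A$ such that $(C\times A)\cup(A\times C)$ is a subalgebra of $A^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary~\ref{c:criterion}, $U$ embeds in an injective model $I$.

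(1) Let $F_n$ be the free algebra on $n$ generators, and let $\pi\colon F_n\to F_1$ identify the generators. The generator of $F_1$ is a point $q\in U(F_1)\subseteq I(F_1)$ with support $F_1$. Let $Z'\subseteq I(F_n)$ be the fibre over $q$, and embed it in a Tychonoff cube $Z$. Apply Lemma~\ref{l:attach}(3) with the trivial group and $\rho$ constantly $q$. It shows that $Z'$ is a retract of $Z$. So $Z'$ is nonempty and, by the Schauder--Tychonoff Theorem, has the fixed point property. The automorphism of $F_n$ that permutes the generators cyclically acts on $Z'$, and thus fixes some $z$. It then fixes every element of $\su z$. As $\pi\su z=\su q=F_1$, some element of $\su z$ is sent by $\pi$ to the generator. This element is a cyclic term.

(2) Suppose that $R=(C\times A)\cup(A\times C)$ is a subalgebra. Then so is $C=\{a\mid(a,a)\in R\}$. For $u,v\in I(A)$, write $u\perp v$ if $\su{u,v}\subseteq R$. Points of $I(C)$ are related to all points, and $v\perp v$ implies $v\in I(C)$. As $I$ contains $U$, the closed set $I(C)$ is nonempty and there is $y\in I(A)\setminus I(C)$.

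Let $Z$ be a compact Hausdorff space with a closed symmetric relation $\sim$. We claim that a continuous map from a closed subset $Z'$ to $I(A)$, taking $\sim$ to $\perp$, extends to such a map on $Z$. Consider the algebra of all functions $Z\to A$ taking $\sim$ to $R$. Any partial function with this property extends to a total one, by giving it a value in $C$ elsewhere. Since $\sim$ and equality are closed, this algebra satisfies $(\ast)$. For the same reason it maps onto the corresponding algebra for $Z'$. The claim now follows from injectivity of $I$.

For closed $W\subseteq I(A)$, put $W^\perp=\{v\mid u\perp v\text{ for all }u\in W\}$. Apply the claim to $W\sqcup\{0,1\}\subseteq W\sqcup[0,1]$, with every point of $W$ related to every point of the interval. It shows that $W^\perp$ is path-connected. If $W$ is a neighbourhood of $I(C)$, then $I(C)=W^\perp\cap\inte W$ is a nonempty clopen subset of $W^\perp$. Therefore
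\begin{equation}\label{eq:perp}
W^\perp=I(C)\quad\text{for every closed neighbourhood $W$ of $I(C)$.}
\end{equation}

Next, let $\mathcal H$ be the Vietoris space of closed subsets of $I(A)$, and let $Z=\mathcal H\sqcup I(A)$, with $W\sim u$ when $u\in W$. Take the identity on $I(A)$, and send the point $I(C)\in\mathcal H$ to $y$. The claim yields a continuous $w\colon\mathcal H\to I(A)$ with $w(I(C))=y$ and $w(W)\in W^\perp$ for all $W$. The closed neighbourhoods of $I(C)$ converge to $I(C)$ in $\mathcal H$. So $w(W)\notin I(C)$ for one of them, contradicting~\eqref{eq:perp}.
\end{proof}

The two conditions are independent. The variety of Corollary~\ref{c:perfect} with $G$ of order $2$ fails (1), but satisfies (2) because it is congruence permutable. The variety generated by $\{0,1\}$ with majority and $\wedge$ satisfies (1), but fails (2) with $C=\{0\}$. Median algebras fail both. In each case $\KV^\op$ is exact and is not a variety.

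Together, the two conditions single out the classical dualities among the two-valued ones.

\begin{corollary}
Let $M$ be an algebra on $\{0,1\}$ with a near-unanimity term. The variety generated by $M$ lifts if and only if $\wedge$ and $\vee$ are both term operations of $M$.
\end{corollary}
\begin{proof}
Suppose the variety lifts. A binary cyclic term is $\wedge$ or $\vee$, say $\wedge$. By Theorem~\ref{th:obstructions}(2), the pairs $(0,0),(0,1),(1,0)$ generate $(1,1)$, so some term has $t(0,0,1)=t(0,1,0)=1$. Then $t(x\wedge y,x,y)$ is one of $x\vee y$, $x\oplus y$, $\neg(x\wedge y)$ and the constant $1$. In the first three cases $\vee$ is clearly a term operation. In the last, take a maximal set $K$ of positions such that $m$ gives $0$ on the characteristic tuple of $K$. At least two positions lie outside $K$. Substituting $1$ on $K$, $x$ in one other position and $y$ in the rest gives $x\vee y$.

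Conversely, suppose $\wedge$ and $\vee$ are term operations. If some operation of $M$ is not monotone, the subalgebras of $M^2$ are products of subsets or the diagonal. By~\cite{BP} the discriminator is then a term operation, and Theorem~\ref{th:main} applies.

If all operations are monotone, argue as in Example~\ref{e:pospaces}. A model with $\wh X\neq\emptyset$ is a compact ordered space, with a distinguished least element if $\{0\}$ is a subalgebra, and a distinguished greatest element, different from it, if $\{1\}$ is. An embedding involving a model with $\wh X=\emptyset$ is an isomorphism. So $[0,1]$, which contains $U$, is injective by Nachbin's extension theorem~\cite[Chapter~I, Theorem~6]{Nachbin}, exactly as in~\cite{AR}.
\end{proof}

\begin{remark}\label{r:open}
The conditions of Theorem~\ref{th:obstructions} are thus sufficient for arithmetical varieties and for varieties generated by a two-element algebra. We do not know whether they suffice for every idempotent $\V$. The induction of Section~\ref{s:proof} does not extend as it stands: without permutability, new points can be linked by relations other than automorphisms, and Lemma~\ref{l:structure} fails.
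\end{remark}

\end{document}
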